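\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Compressed sensing along radial lines: uniform recovery guarantees and a square-root law for curved edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
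In tomography and radial magnetic resonance imaging, the Fourier transform of an image is sampled along whole lines through the origin. Existing guarantees ask for as many lines as there are nonzero wavelet coefficients. For an image with edges this is no fewer than classical sampling theory requires. We determine, up to log factors, the number of lines needed for uniform and stable recovery when the coefficients in each level lie along a bounded number of unknown convex arcs. It is the length, in pixels, of the longest nearly straight piece of an arc. For curved edges at resolution $n\times n$ this is $\sqrt n$, in place of $n$. As a consequence, $\ell^1$ minimization recovers piecewise $C^2$ images with curved edges from $m$ projections with $L^1$ error $m^{-2}$, up to log factors. This exponent is optimal among all angles and all decoders, and no linear method attains it. We also show that in the experiment of Cand\`es, Romberg and Tao, with randomly perturbed angles, the threshold for exact recovery of the Shepp--Logan phantom is $n^{1/2+o(1)}$ radial lines.
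\end{abstract}

\section{Introduction}\label{s:intro}
The theory of compressed sensing (CS) is most complete for measurements that are drawn one at a time. For example, of the order of $s\log(2s)\log(2eN/s)$ random rows of the $N\times N$ Fourier matrix suffice to recover all $s$-sparse vectors \cite{BIK}. For Fourier sampling with wavelets, a more accurate model is sparsity in levels \cite{AHPR}. Li and Adcock \cite{LA} proved uniform guarantees for this model, later extended to infinite dimensions in \cite{AAH}. Up to log factors, each dyadic band of frequencies needs only as many samples as there are nonzero coefficients in the nearby wavelet scales.

Many instruments cannot sample isolated frequencies. One X-ray projection gives the Fourier transform along a whole line through the origin, and so does one readout in radial Magnetic Resonance Imaging (MRI). The cost of a scan is then governed by the number $m$ of lines. Classical theory asks for $m\asymp n$ lines to resolve an $n\times n$ image \cite{Natterer}. The best CS guarantee known to us, due to Alberti, Felisi, Santacesaria and Trapasso \cite{AFST}, asks for $m\gtrsim s$ lines, up to log factors, when there are $s$ nonzero wavelet coefficients. But a single edge across the image already produces $s\gtrsim n$ coefficients. For images with edges, this guarantee therefore gives no saving.

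\subsection{Aim of the paper}
We ask how many lines are needed for uniform recovery of images whose fine-scale coefficients lie along edges. Such an image has about $2^j$ significant coefficients in level $j$, and $m$ lines place about $m2^j$ samples in the corresponding band. Counting samples level by level would thus suggest that polylogarithmically many lines are enough.

The answer lies between this count and the classical one, and it depends on the shape of the edges. Suppose that in each fine level the coefficients lie along at most $q$ convex arcs, and that no arc stays within one pixel of a straight line for more than $k$ pixels. We prove that
\[
m\gtrsim q^2\cdot k\cdot\log^3 n
\]
suitably drawn random lines give stable and robust recovery of all such images at once (Theorem \ref{t:main}). The decoder is $\ell^1$ minimization and uses no information about the arcs. Conversely, $m\gtrsim k$ is necessary for every choice of lines and every decoder (Theorem \ref{t:lower}). For edges of nonzero curvature one has $k\asymp\sqrt n$, and so the required number of lines is $\sqrt n$, up to log factors.

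\subsection{Motivations}
Our first motivation is sparse-angle tomography. Sparse regularization is observed to reduce the number of projections considerably, and the size of the reduction has mostly been studied by experiment \cite{JS}. For piecewise smooth images with curved edges, we show that it attains the best possible rate of convergence in $L^1$, up to log factors, and beats every linear method by a power of $m$ (\S\ref{ss:cartoon}). The setting is two-dimensional and continuous, with general Daubechies wavelets. All three of these extensions were proposed in \cite{LA}.

The second is the experiment that opens the paper of Cand\`es, Romberg and Tao \cite{CRT}, in which total variation (TV) minimization recovers the Shepp--Logan phantom exactly from $22$ radial lines of its discrete Fourier transform. The theorems of \cite{CRT}, like the later TV guarantees in \cite{KW,PoonTV}, concern isolated random frequencies and do not cover radial lines. In \S\ref{ss:TV} we determine how the number of lines in this experiment scales with the resolution, when the angles are randomly perturbed.

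\section{Preliminaries}

\subsection{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends at most on the wavelet unless stated otherwise. Let $\br{u}=1+|u|$, $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=e_{\theta+\pi/2}$ and $Q_N=[-N,N]^2$. The length of an interval or arc $J$ is $|J|$, and $ds$ is arclength. The Fourier transform is $\hat f(\zeta)=\int f(x)e^{-ix\cdot\zeta}dx$. The projection of $f\in L^1(\R^2)$ at angle $\theta$ is
\[
R_\theta f(u)=\int_\R f(ue_\theta+te_\theta^\perp)\,dt,\qquad\text{so that}\qquad \widehat{R_\theta f}(r)=\hat f(re_\theta).
\]

\subsection{Compressed sensing with lines of measurements}
The work closest to ours is \cite{AFST}, whose framework is developed further in \cite{AFST2}. Using a generalized restricted isometry property, it proves stable recovery in $L^2$ of $s$-sparse wavelet expansions from $m\gtrsim s$ independent uniform angles, up to log factors. No assumption is made on the geometry of the support.

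General nonuniform guarantees for blocks of measurements are given in \cite{BBW1,BBW2,ABB}. They have been evaluated for lines parallel to a coordinate axis, where they involve the sparsities of single rows or columns; see also \cite{PoonLines} for TV minimization. Our parameter $k$ is an analogue of these quantities in which all directions are considered. Radial lines are treated in \cite{DDP} for finite sums of point masses.

\subsection{Stratified angles and edge sets}

\begin{definition}[Stratified angles]
Let $m\ge64$ be a power of two. The angles $\theta_1,\ldots,\theta_m$ are \emph{stratified} if they are independent and $\theta_i$ is uniformly distributed on the \emph{cell} $[\pi(i-1)/m,\pi i/m)$.
\end{definition}

By a convex arc we mean a compact connected subset of the boundary of a planar convex body. Segments are included, and no smoothness is assumed.

\begin{definition}[Flatness and edge sets]
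Let $q,k\ge1$. A convex arc has \emph{flatness at most $k$} if it meets every strip $\{x:|x\cdot e_\theta-u|\le1\}$ in a set of length at most $k$. A set $S\subset\Z^2$ is a \emph{$(q,k)$-edge set} if it lies within distance $1$ of a union of at most $q$ such arcs.
\end{definition}

The arcs may cross or touch. Dilation by $a\ge1$ multiplies flatness by at most $a$. The lattice points within distance $w\ge1$ of the arcs form an $(O(w^2q),k)$-edge set, as one sees by taking translates of the arcs.

A convex $C^2$ arc with curvature at least $1/R$, where $R\ge1$, has flatness $O(\sqrt R)$. Indeed, the part whose tangent is within angle $R^{-1/2}$ of a given strip has length $O(\sqrt R)$. The rest consists of $O(1)$ arcs that move across the strip monotonically, at an angle of at least $R^{-1/2}$.

\subsection{Edge sparsity in levels}
Fix a tensor-product Daubechies basis of $L^2(\R^2)$ of class $C^2$, with at least two vanishing moments. Let $\psi^0$ be the scaling function and $\psi^1,\psi^2,\psi^3$ the wavelets. We use indices $(j,p,\mu)$ with level $j\ge0$, position $p\in\Z^2$ and type $\mu$, where $\mu=0$ occurs only for $j=0$. We normalize in $L^1$:
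\[
c_{j,p,\mu}(f)=\int f(x)\psi^\mu(2^jx-p)\,dx,\qquad \Psi c=\sum c_{j,p,\mu}\,4^j\psi^\mu(2^j\cdot{}-p).
\]
Then $\|\Psi c\|_{L^1}\lesssim\|c\|_1$, and the coefficients of $\Psi c$ are $c$. In terms of orthonormal coefficients, $\|c\|_1$ is the $\ell^1$ norm with weight $2^{-j}$ in level $j$. Let $\Lambda$ index the basis functions whose supports meet the unit disc.

As in \cite{LA}, the coarsest levels need not be sparse. Let $j_0$ be the largest integer with $2^{j_0}\le c_0m$, where $c_0\in(0,1)$ depends only on the wavelet and is fixed in \S\ref{ss:pfmain}.

\begin{definition}[Edge sparsity in levels]
Fix a resolution $n\ge m$. A set $\Delta\subset\Lambda$ is \emph{$(q,k)$-admissible} if it involves only levels with $2^j\le n$ and, in each level $j>j_0$, its positions form a $(q,k)$-edge set. For $c\in\ell^1(\Lambda)$ let
\[
\sigma_{q,k}(c)=\min\{\|c_{\Lambda\setminus\Delta}\|_1:\ \Delta\text{ is $(q,k)$-admissible}\}.
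\]
\end{definition}

The arcs may differ from level to level, and the values of the coefficients on them are arbitrary.

\section{Main results}
Given $c\in\ell^1(\Lambda)$, we observe functions $y_1,\ldots,y_m$ with
\begin{equation}\label{data}
\frac1m\sum_{i=1}^m\|R_{\theta_i}\Psi c-y_i\|_{L^2}^2\le\eta^2,
\end{equation}
and we solve
\begin{equation}\label{BP}
\min_{z\in\ell^1(\Lambda)}\|z\|_1\quad\text{subject to}\quad\frac1m\sum_{i=1}^m\|R_{\theta_i}\Psi z-y_i\|_{L^2}^2\le\eta^2 .
\end{equation}
Testing against smooth functions shows that the constraint is weak-$*$ closed, so a minimizer exists.

\begin{theorem}[Uniform recovery from projections]\label{t:main}
There is a constant $C$, depending only on the wavelet, with the following property. Let $0<\epsilon<1$, $q,k\ge1$ and $m\le n$, let the angles be stratified, and suppose that
\begin{equation}\label{cond}
m\ge C\cdot q^2\cdot k\cdot\log^3(n/\epsilon).
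\end{equation}
Then, with probability at least $1-\epsilon$, for all $c\in\ell^1(\Lambda)$, all $\eta\ge0$ and all data satisfying \eqref{data}, every minimizer $c^\sharp$ of \eqref{BP} satisfies
\[
\|\Psi c^\sharp-\Psi c\|_{L^1}\lesssim\|c^\sharp-c\|_1\lesssim\sigma_{q,k}(c)+\sqrt m\,\eta .
\]
\end{theorem}

An arc of flatness $k$ can have length of order $k^2$. Thus, up to log factors, $m$ projections recover about $m^2$ coefficients in every level. The linear dependence on $k$ cannot be improved, even if the noise is allowed to be amplified by any fixed power of $n$.

\begin{theorem}[Necessity]\label{t:lower}
For every $C_0\ge1$ there are $q$, $C_1$ and $n_0$ with the following property. Let $n\ge n_0$ and let $\theta_1,\ldots,\theta_m$ be arbitrary angles, where $1\le m\le n^{9/10}$. Suppose that some map $(y,\eta)\mapsto c^\sharp$ satisfies
\[
\|c^\sharp-c\|_1\le C_0\,\sigma_{q,k}(c)+n^{C_0}\eta
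\]
whenever \eqref{data} holds. Then $m\ge k/C_1$.
\end{theorem}

The proof uses only supports within a bounded distance of a segment of length $O(m)$, in the finest levels. When $m\lesssim\sqrt n$, such a segment lies within a bounded distance of a circle of radius $\asymp n$. Hence $\sqrt n$ lines remain necessary if only circular edges are allowed.

\subsection{Optimal recovery of piecewise smooth images}\label{ss:cartoon}
For $q\ge2$ let $\mathcal C_q$ be the class of functions $f:\R^2\to\C$ with the following properties.
\begin{itemize}
\item $f$ vanishes outside the unit disc and is $C^2$ off a union of at most $q$ convex $C^2$ arcs in that disc. Off these arcs, $f$ and its derivatives of order at most two are bounded by $1$.
\item At each point of an arc, the curvature is at least $1/q$ times the arclength distance to the nearer endpoint.
\end{itemize}
This allows corners, crossings and simple inflection points, and excludes straight edges.

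\begin{corollary}[Piecewise smooth images]\label{c:cartoon}
Let the angles be stratified and $0<\epsilon<1$. With probability at least $1-\epsilon$, for every $f=\Psi c\in\mathcal C_q$ and all data satisfying \eqref{data}, every minimizer of \eqref{BP} satisfies
\[
\|\Psi c^\sharp-f\|_{L^1}\lesssim\frac{\log^7(m/\epsilon)}{m^2}+\sqrt m\,\eta,
\]
with a constant depending on $q$ and the wavelet.
\end{corollary}

\begin{proof}
In level $j$, there are $O(2^j)$ wavelets that meet an arc, and their coefficients are $O(4^{-j})$. The other $O(4^j)$ coefficients are $O(16^{-j})$. In particular $\|c\|_1\lesssim1$. Put $n=m^2$ and $k=c_1m/\log^3(m/\epsilon)$ with $c_1>0$ small. If $k<1$, the claim follows from $\|c^\sharp\|_1\le\|c\|_1$. Assume $k\ge1$.

Let $\Delta$ contain all levels $j\le j_0$. For $j>j_0$ with $2^j\le k^2$, remove a piece of length $2^j/k^2$ from both ends of each arc, and put in $\Delta$ the wavelets of level $j$ that meet what remains. After dilation by $2^j$, the remaining arcs have curvature at least $1/(qk^2)$. So $\Delta$ is $(O(1),O(k))$-admissible, and \eqref{cond} holds for these parameters if $c_1$ is small. The removed pieces meet $O(1+4^j/k^2)$ wavelets of level $j$. Hence
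\[
\|c_{\Lambda\setminus\Delta}\|_1\lesssim\sum_{j>j_0}4^{-j}+\sum_{2^j\le k^2}k^{-2}+\sum_{2^j>k^2}2^{-j}\lesssim\frac{\log m}{k^2},
\]
and Theorem \ref{t:main} gives the result.
\end{proof}

For exact data, projecting the values of $\Psi c^\sharp$ onto $\{|z|\le1\}$ gives $L^2$ error $m^{-1}$, up to log factors. For comparison, the $L^2$ rate stated in \cite{AFST} for cartoon-like images is $m^{-1/4}$; that result needs no curvature condition and couples the noise level to $m$. A condition of the form $m\gtrsim s$ leads at best to the error of $m$-term wavelet approximation, which is $m^{-1/2}$.

\begin{proposition}[Lower bounds for $\mathcal C_q$]\label{p:minimax}
For any $m\ge2$ angles and exact data, every reconstruction method has worst-case $L^1$ error $\gtrsim(m\log m)^{-2}$ on $\mathcal C_q$. Every bounded linear method $L^2(\R)^m\to L^1(\R^2)$ has worst-case error $\gtrsim(m\log m)^{-3/2}$.
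\end{proposition}

\begin{proof}
We use the classical construction of a null function as a product of differences. Average over the angles at distance at least $\pi/(4m)$ from all the $\theta_i$, modulo $\pi$. This gives a $\theta$ with $\sum_i|\sin(\theta-\theta_i)|^{-1}\lesssim m\log m$. Let $\zeta=\lambda e_\theta$ and $v_i=\pi e_{\theta_i}^\perp/(\zeta\cdot e_{\theta_i}^\perp)$, where $\lambda=Cm\log m$ is so large that $\sum|v_i|\le1/4$. Let $\tau_v$ be translation by $v$, and let $\chi$ be a fixed smooth probability density supported in $\{|x|\le1/4\}$. Since $\zeta\cdot v_i=\pi$,
\[
h:=\prod_{i=1}^m\frac{1-\tau_{v_i}}2\,\big(e^{i\zeta\cdot x}\chi\big)=e^{i\zeta\cdot x}\prod_{i=1}^m\frac{1+\tau_{v_i}}2\,\chi .
\]
The first expression shows that $R_{\theta_i}h=0$ for all $i$. The second shows that $h$ is supported in $\{|x|\le1/2\}$, that $\|h\|_{L^1}=\hat h(\zeta)=1$, and that $\|h\|_{C^2}\lesssim\lambda^2$. A fixed multiple of $\lambda^{-2}h$ lies in $\mathcal C_q$ and has the same data as $0$. This proves the first claim.

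Let $B$ be the centred disc of radius $\rho\in[1/4,1/2]$. The function $1_B*h=\int h(z)1_{B+z}\,dz$ has zero data, and each $1_{B+z}$ in this integral lies in $\mathcal C_q$. So the worst-case error of a linear method is at least
$\|1_B*h\|_{L^1}\ge|\widehat{1_B}(\zeta)|=2\pi\rho|J_1(\rho\lambda)|/\lambda$.
By the asymptotics of the Bessel function $J_1$, this is $\gtrsim\lambda^{-3/2}$ for a suitable $\rho$.
\end{proof}

\subsection{Total variation and the Shepp--Logan phantom}\label{ss:TV}
Let $n$ be even and $\mathbb G=\{-n/2+1,\ldots,n/2\}^2$. For an image $x\in\C^{\mathbb G}$, extended periodically, put
\[
(Ux)_\xi=\frac1n\sum_{p\in\mathbb G}x_pe^{-2\pi i\xi\cdot p/n},\qquad(\nabla x)_p=(x_{p+(1,0)}-x_p,\ x_{p+(0,1)}-x_p),
\]
and $\TV(x)=\sum_{p\in\mathbb G}|(\nabla x)_p|$, with the Euclidean norm on $\C^2$. A \emph{radial mask} is a set $\Omega\subset\mathbb G$ that contains all points of $\mathbb G$ within distance $1/4$ of the lines $\R e_{\theta_i}$, and only points within distance $1$ of them. This covers the usual ways of rounding a line to the grid. With $A=\sqrt{n/m}\,P_\Omega U$, where $P_\Omega$ is restriction to $\Omega$, consider
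\begin{equation}\label{TVmin}
\min_{z\in\C^{\mathbb G}}\TV(z)\quad\text{subject to}\quad\|Az-y\|_2\le\eta .
\end{equation}

\begin{theorem}[Radial masks]\label{t:TV}
There are absolute constants $C$ and $q_0$ such that the following hold.

(i) Let the angles be stratified, with $Cq^2k\log^7(n/\epsilon)\le m\le n$. With probability at least $1-\epsilon$, for all $x$ and $y$ with $\|Ax-y\|_2\le\eta$ and all $(q,k)$-edge sets $S\subset\mathbb G$, every minimizer $x^\sharp$ of \eqref{TVmin} satisfies
\[
\TV(x^\sharp-x)\lesssim\sum_{p\in\mathbb G\setminus S}|(\nabla x)_p|+qk\log(n/\epsilon)\,\eta .
\]
In particular, $x^\sharp=x$ if $\eta=0$ and $\nabla x$ is supported in a $(q,k)$-edge set.

(ii) For any $m\le n/C$ angles there is an image $x$, with $\nabla x$ supported in a $(q_0,Cm)$-edge set, that is not a minimizer of \eqref{TVmin} for $y=Ax$ and $\eta=0$.
\end{theorem}

The square root is also the threshold for a single, natural image. A \emph{phantom} is a finite linear combination $u$, with nonzero coefficients, of indicators of closed ellipses in $(-1/2,1/2)^2$. We require that some ellipse has a boundary point, with normal parallel to $(1,-1)$, that lies on no other boundary. A disc and the Shepp--Logan phantom are examples.

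\begin{theorem}[The threshold for a phantom]\label{t:phantom}
Let $u$ be a phantom, $x_p=u(p/n)$, $y=Ax$ and $\eta=0$. Let the angles be stratified, with $m\le n$. There is a constant $C$, depending only on $u$, such that:

(i) if $m\ge C\sqrt n\log^7(n/\epsilon)$, then $x$ is the unique minimizer of \eqref{TVmin} with probability at least $1-\epsilon$;

(ii) the probability that $x$ is a minimizer of \eqref{TVmin} is at most $Cm/\sqrt n$.
\end{theorem}

Part (i) follows from Theorem \ref{t:TV}(i), since $\nabla x$ is supported in an $(O(1),O(\sqrt n))$-edge set. Thus a gradient with $O(n)$ nonzero entries requires $n^{3/2+o(1)}$ Fourier samples when these lie on stratified radial lines.

\subsection{The underlying inequality}
All the upper bounds come from one fact: a band-limited function that is invisible from the sampled angles cannot concentrate on an edge set. Put
\[
\|f\|_\Theta=\Big(\frac1m\sum_{i=1}^m\int_\R r^2|\hat f(re_{\theta_i})|^2dr\Big)^{1/2}.
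\]

\begin{theorem}[Non-concentration on edge sets]\label{t:key}
Let the angles be stratified, $N\ge m$, $0<\epsilon<1$ and $L=\log(N/\epsilon)$. With probability at least $1-\epsilon$,
\begin{equation}\label{key}
\sum_{p\in S}|f(p)|\lesssim q\sqrt{\frac{kL^3}{m}}\,\|f\|_{L^1}+qkL\left(\|f\|_\Theta+\|f\|_{L^1(\R^2\setminus Q_N)}\right)
\end{equation}
for all $q,k\ge1$, all $(q,k)$-edge sets $S$ and all Schwartz functions $f$ with $\hat f$ supported in $\{|\zeta|\le5\}$.
\end{theorem}

\subsection{Further discussion}\label{ss:further}
Theorem \ref{t:key} is false for the equally spaced angles $\theta_i=\pi i/m$. The obstruction is the regular polygon familiar from geometric tomography \cite{GM}. Place radial band-limited bumps with alternating signs at the $2m$ points $Re_{\pi(j+1/2)/m}$, where $R$ is a large multiple of $m$. Their sum is odd under reflection in every sampled line, so $\|f\|_\Theta=0$. Yet a fixed fraction of its mass lies near a circle of flatness $O(\sqrt m)$.

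Independent uniform angles can be used. With probability at least $1-\epsilon$, a sample of $m\log(m/\epsilon)$ of them hits every cell, and the first hits are stratified. So the guarantees for exact data hold with one more log factor.

The lower bounds concern the models as stated. Theorem \ref{t:lower} allows arbitrary coefficients along the edges, and the discrete model measures only frequencies in the Nyquist square. Theorem \ref{t:phantom}(ii) does not exclude better results from angles tailored to the phantom. Finally, the constants and log factors make our results asymptotic. They identify the exponent, and do not account for the particular number $22$ in \cite{CRT}.

\section{Proof of Theorem \ref{t:key}}\label{s:key}
The difficulty is that an edge set may have about $m^2$ points, while there are only $m$ random variables. A union bound over the signs on an edge is therefore impossible. We split the backprojection formula according to the angle between the rays and the arc, and apply Maurey's empirical method to each piece. In proofs of the restricted isometry property \cite{RV,LA}, that method samples a single vector. Here we sample $t$ points from the arc and $t$ points from $f$, and use all $t^2$ pairs. The resulting estimator has $O(t)$ parameters, and its variance is bounded on average once $t^2$ exceeds the number of rays that meet the piece. This is the source of the square root.

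\subsection{Setup}
Fix a radial Schwartz function $\varphi$ such that $\hat\varphi$ has compact support and equals $1$ for $|\zeta|\le5$. For $f\in L^1(\R^2)$ define the ramp filter and the filtered projections
\[
\kappa(u)=\frac1{4\pi^2}\int_\R|r|\hat\varphi(re_0)e^{iru}dr,\qquad g_\theta(u)=\int\kappa(u-x\cdot e_\theta)f(x)\,dx .
\]
Two integrations by parts give $|\kappa(u)|+|\kappa'(u)|\lesssim\br u^{-2}$. Since $g_\theta$ is band-limited, $\|g_\theta\|_{L^\infty}\lesssim\|g_\theta\|_{L^2}$. Fourier inversion in polar coordinates gives
\begin{equation}\label{FBP}
\varphi*f(p)=\int_0^\pi g_\theta(p\cdot e_\theta)\,d\theta .
\end{equation}

\begin{proposition}\label{p:arc}
With probability at least $1-\epsilon$, for all $1\le k\le m/L^3$, all convex arcs $\Gamma$ of flatness at most $k$ and all $f\in L^1$ supported in $Q_N$,
\[
\int_\Gamma|\varphi*f|\,ds\lesssim\sqrt{\frac{kL^3}m}\,\|f\|_{L^1}+\frac{kL}m\sum_{i=1}^m\|g_{\theta_i}\|_{L^2}.
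\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:key}, assuming Proposition \ref{p:arc}]
Here $f=\varphi*f$. Thus $\sum_{p\in\Z^2}|f(p)|\lesssim\|f\|_{L^1}$, and we may assume $k\le m/L^3$. Write $f=f_1+f_2$ with $f_1=f1_{Q_N}$. A convex arc meets a disc of radius $r$ in length at most $2\pi r$, so $\int_\Gamma|\varphi*f_2|\,ds\lesssim\|f_2\|_{L^1}$. The filtered projections of $f_2$ have $L^2$ norm $O(\|f_2\|_{L^1})$. Those of $f$ satisfy $m^{-1}\sum_i\|g_{\theta_i}\|_{L^2}\lesssim\|f\|_\Theta$. Applying the proposition to $f_1$, we see that $q\int_\Gamma|f|\,ds$ is bounded by a constant times the right side of \eqref{key}, for every convex arc of flatness at most $k$.

Replacing short arcs by unit segments, we may suppose that $S$ lies within distance $2$ of at most $q$ such arcs $\Gamma_a$, each of length at least $1$. Then $\sum_{p\in S}|\varphi(p-x)|\lesssim\sum_a\int_{\Gamma_a}\br{y-x}^{-3}ds(y)$. Therefore
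\[
\sum_{p\in S}|f(p)|\lesssim\sum_a\int_{\R^2}\br z^{-3}\int_{\Gamma_a+z}|f|\,ds\,dz,
\]
and \eqref{key} follows.
\end{proof}

We now prove the proposition. The part of $\Gamma$ outside $Q_{2N}$ contributes $O(N^{-1}\|f\|_{L^1})$, by the decay of $\varphi$. The rest consists of $O(1)$ arcs, and we cut each into $O(1)$ subarcs. We may thus assume that $\Gamma\subset Q_{2N}$, and that its normal is $e_{\nu(p)}$, where $\nu$ is nondecreasing along $\Gamma$ and takes values in an interval of length $\pi/8$. At a corner we choose the normal of a supporting line.

A \emph{dyadic interval} is an interval $I=[\pi(a-1)2^{-l},\pi a2^{-l})\subset[0,\pi)$ with $l\ge5$. If $I$ is a union of $M$ cells, we write
\[
\Av_IG=\frac1{|I|}\int_IG(\theta)\,d\theta,\qquad\Sm_IG=\frac1M\sum_{\theta_i\in I}G(\theta_i).
\]
Each cell contains one angle. Comparing the two averages cell by cell gives a form of Koksma's inequality,
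\begin{equation}\label{koksma}
|\Av_IG-\Sm_IG|\le\frac1M\int_I|G'(\theta)|\,d\theta .
\end{equation}
Also, $\theta\mapsto z\cdot e_\theta$ has at most two intervals of monotonicity in $[0,\pi)$, so
\begin{equation}\label{variation}
\int_0^\pi\br{z\cdot e_\theta}^{-4/3}\,|\partial_\theta(z\cdot e_\theta)|\,d\theta\lesssim1,\qquad z\in\R^2 .
\end{equation}

\subsection{The probabilistic estimate}
For an integer $1\le t\le m$ let $\mathcal F_t$ be the set of functions
\[
G(\theta)=\sum_{a,b=1}^tu_av_b\,\kappa((p_a-x_b)\cdot e_\theta),\qquad p_a,x_b\in Q_{2N},\quad u_a,v_b\in\C,\quad|u_a|,|v_b|\le N .
\]
The next lemma is the only place where the randomness of the angles is used. It combines a net with a standard self-normalized exponential bound; compare \cite{BT}.

\begin{lemma}\label{l:prob}
With probability at least $1-\epsilon$, for all dyadic intervals $I$ consisting of $M\ge1$ cells, all $t\le m$ and all $G\in\mathcal F_t$,
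\begin{equation}\label{selfnorm}
\Re(\Av_IG-\Sm_IG)\le C\sqrt{tL/M}\,\left(1+\Av_I|G|^2+\Sm_I|G|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $I$, $t$ and $G$, and put $\lambda=\sqrt{tL/M}$ and $Y_i=-\lambda\Re G(\theta_i)$. For real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$, because the derivative of $\log(1+y+y^2/2)-y+y^2/2$ has the sign of $y$. Hence $\E\exp(Y_i-Y_i^2/2)\le\exp(\E Y_i+\E Y_i^2/2)$. By independence and Markov's inequality,
\[
\sum_{\theta_i\in I}(Y_i-\E Y_i)\le C'tL+\frac12\sum_{\theta_i\in I}(Y_i^2+\E Y_i^2)
\]
with probability at least $1-e^{-C'tL}$. Dividing by $\lambda M$ gives \eqref{selfnorm} for this $G$.

The class $\mathcal F_t$ has $8t$ real parameters of size $O(N)$, and the map from parameters to functions has Lipschitz constant $N^{O(1)}$ in the supremum norm. So $\mathcal F_t$ has a $1/N$-net of size $N^{O(t)}$. For $C'$ large we may take a union bound over these nets and the at most $2m^2$ pairs $(I,t)$. If $\|G-G_0\|_\infty\le1/N$, then $|G_0|^2\le2|G|^2+2$. Since $1/N\le\lambda$, the inequality passes from the net to $\mathcal F_t$.
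\end{proof}

From now on the angles are fixed and satisfy \eqref{selfnorm}.

\subsection{Decomposition of the backprojection}
If $\nu$ varies by at most $\alpha$ on a subarc $J$, then
\begin{equation}\label{length}
|J|\le2k+4k^2\alpha .
\end{equation}
Indeed, on a piece of length $2k$ the normal must turn by more than $1/(2k)$. Otherwise the piece would lie within distance $1$ of a line.

For a dyadic interval $I$ define the subarc
\[
\Gamma_I=\{p\in\Gamma:\dist(\nu(p),I+\pi\Z)\le|I|\},
\]
and call $I$ \emph{active} if $|I||\Gamma_I|\ge1$. The parent of an active interval is active. By \eqref{length}, $|\Gamma_I|\le2k+12k^2|I|$, so an active interval has length greater than $1/(5k)$.

Let $\mathcal T$ consist of the $32$ top intervals, of length $\pi/32$, and the children of all active intervals. Every $I\in\mathcal T$ has $|I|\ge1/(11k)>\pi/m$, since $m/k\ge L^3>64$. Thus $I$ is a union of cells, and $\mathcal T$ has $O(L)$ generations. Write $I^+$ for the parent of $I$, and put $\Gamma_{I^+}=\Gamma$ for a top interval. Following the dyadic intervals that contain a given angle down to the first inactive one, we obtain a partition of $[0,\pi)\times\Gamma$ into the sets
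\[
I\times(\Gamma_{I^+}\setminus\Gamma_I),\quad I\in\mathcal T,\qquad\text{and}\qquad I\times\Gamma_I,\quad I\in\mathcal T\text{ inactive}.
\]
We split $\Gamma_{I^+}\setminus\Gamma_I$ into at most two arcs, on each of which $\nu$ stays in one component of the set $\{v:\dist(v,I+\pi\Z)>|I|\}$. Such an arc is called \emph{transversal} to $I$. The resulting products $I\times J$ are the \emph{pieces}. Each $I$ occurs in at most three pieces. In each piece, either $|I||J|<1$ or $J$ is transversal to $I$. Since $\nu$ varies by at most $6|I|$ on $J$, \eqref{length} gives
\begin{equation}\label{piece}
|J|\le46k^2|I| .
\end{equation}

For a piece $I\times J$ put
\[
T(I,J)=\int_J\Big|\int_Ig_\theta(p\cdot e_\theta)\,d\theta\Big|\,ds(p),\qquad\eta_I=\sum_{\theta_i\in I}\|g_{\theta_i}\|_{L^2}.
\]
By \eqref{FBP}, $\int_\Gamma|\varphi*f|\,ds\le\sum T(I,J)$. To localize $f$ near the rays that belong to a piece, we use the weight
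\[
\omega_{I,J}(x)=\sup_{p\in J,\ \theta\in I}\br{(p-x)\cdot e_\theta}^{-2/3}.
\]

\subsection{Estimate for one piece}

\begin{lemma}\label{l:piece}
For every piece,
\[
T(I,J)\lesssim\sqrt{\frac{kL}m}\int|f|\,\omega_{I,J}+\frac km\,\eta_I .
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_{I,J}$, $\alpha=|I|$ and $M=\alpha m/\pi$. We may assume $|J|>0$ and, by homogeneity, $\int|f|\omega=1$. For $\theta\in I$ let $J_\theta$ be the closure of the interval $\{p\cdot e_\theta:p\in J\}$. Then
\begin{equation}\label{kernel}
|\kappa(u-x\cdot e_\theta)|+|\kappa'(u-x\cdot e_\theta)|\lesssim\omega(x)\br{u-x\cdot e_\theta}^{-4/3},\qquad u\in J_\theta .
\end{equation}

\emph{Step 1: short arcs.} Suppose that $\alpha|J|<1$. Then $|J|\lesssim k$ by \eqref{piece}. For $p\in J$, the function $\theta\mapsto g_\theta(p\cdot e_\theta)$ has variation $O(1)$ on $I$, by \eqref{kernel} and \eqref{variation}. Hence \eqref{koksma} gives $T(I,J)\lesssim|J|(1+\eta_I)/m$, which suffices.

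In the remaining steps $J$ is transversal to $I$ and $D:=\sqrt{\alpha|J|}\ge1$. Put $t=\lceil D\rceil$. By \eqref{piece},
\begin{equation}\label{sizes}
t\le m,\qquad D/M\lesssim k/m,\qquad\sqrt{tL/M}\lesssim\sqrt{kL/m}\le1 .
\end{equation}
The derivative of $p\cdot e_\theta$ along $J$ is $\sin(\theta-\nu(p))$. It has constant sign and modulus at least $\alpha/2$ on $I\times J$. So if $p$ is uniform on $J$, then $p\cdot e_\theta$ has density at most $2/D^2$ on $J_\theta$.

\emph{Step 2: the local energy.} Let $V(\theta)=\int_{J_\theta}|g_\theta(u)|^2du$. We claim that
\begin{equation}\label{energy}
\Av_IV+\Sm_IV\lesssim(1+\eta_I)/M .
\end{equation}
By \eqref{kernel} and Minkowski's inequality, $V\lesssim1$ on $I$. Thus $V(\theta)\lesssim\sqrt{V(\theta)}\le\|g_\theta\|_{L^2}$, and $\Sm_IV\lesssim\eta_I/M$. By \eqref{koksma}, it remains to show that $\int_I|V'|\lesssim1$.

Label the endpoints of $J$ so that $J_\theta=[p_-\cdot e_\theta,\,p_+\cdot e_\theta]$ for all $\theta\in I$. Then $V(\theta)=\iint f(x)\overline{f(x')}\,\Phi(\theta;x,x')\,dx\,dx'$, where
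\[
\Phi(\theta;x,x')=\int_{(p_--x)\cdot e_\theta}^{(p_+-x)\cdot e_\theta}\kappa(v)\,\overline{\kappa(v+(x-x')\cdot e_\theta)}\,dv .
\]
Differentiating in $\theta$ produces two boundary terms and one integral. We apply \eqref{kernel} to both factors in each term, and use $\int\br v^{-4/3}\br{v+w}^{-4/3}dv\lesssim\br w^{-4/3}$. This gives
\[
|\partial_\theta\Phi|\lesssim\omega(x)\omega(x')\sum_{z\in\{p_+-x,\ p_--x,\ x-x'\}}\br{z\cdot e_\theta}^{-4/3}|\partial_\theta(z\cdot e_\theta)| .
\]
Now \eqref{variation} yields $\int_I|V'|\lesssim(\int|f|\omega)^2=1$, and \eqref{energy} follows.

\emph{Step 3: sampling the arc and the function.} Choose a measurable $\varsigma:J\to\C$ of modulus one such that
\[
T(I,J)=\Av_IF,\qquad F(\theta)=\alpha\int_J\varsigma(p)g_\theta(p\cdot e_\theta)\,ds(p).
\]
Let $p$ be uniform on $J$, and let $x$ be independent of $p$ with density $|f|\omega$. Expectations now refer to these auxiliary variables only. Put
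\[
X_\theta(p,x)=D^2\,\varsigma(p)\,\frac{f(x)}{|f(x)|\,\omega(x)}\,\kappa((p-x)\cdot e_\theta).
\]
Then $\E_xX_\theta=D^2\varsigma(p)g_\theta(p\cdot e_\theta)$ and $\E X_\theta=F(\theta)$. By \eqref{kernel}, $|X_\theta|\lesssim D^2\br{(p-x)\cdot e_\theta}^{-4/3}$ for $\theta\in I$. The bound on the density of $p\cdot e_\theta$ therefore gives, uniformly in $x$,
\begin{equation}\label{moments}
\E_p|X_\theta|\lesssim1,\qquad\E_p|X_\theta|^2\lesssim D^2,\qquad\E_p|\E_xX_\theta|^2\le2D^2V(\theta).
\end{equation}
In particular $|F|\lesssim\min(1,D\sqrt V)$, and so $\Sm_I|F|\lesssim D\eta_I/M$.

Take independent copies $p_1,\ldots,p_t$ of $p$ and $x_1,\ldots,x_t$ of $x$, and set
\[
G(\theta)=\frac1{t^2}\sum_{a,b=1}^tX_\theta(p_a,x_b).
\]
Then $\E G=F$. Moreover $G\in\mathcal F_t$, because $D^2/t^2\le1$ and $1/\omega\le(1+5N)^{2/3}\le N$ on $Q_N$. We expand $|G|^2$ and group the terms according to which indices coincide, as in Hoeffding's variance formula \cite{Hoeffding}. By \eqref{moments},
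\[
\E|G(\theta)|^2\le|F(\theta)|^2+\frac{\E_x|\E_pX_\theta|^2}t+\frac{\E_p|\E_xX_\theta|^2}t+\frac{\E|X_\theta|^2}{t^2}\lesssim1+DV(\theta).
\]
Inequality \eqref{selfnorm} holds for every realization of $G$. Taking its expectation and using \eqref{energy}, we obtain
\[
T(I,J)\lesssim\frac DM\,\eta_I+\sqrt{\frac{tL}M}\Big(1+\frac DM(1+\eta_I)\Big).
\]
The lemma now follows from \eqref{sizes}.
\end{proof}

\subsection{Overlap of the weights}
Through a given point there are at most two tangent lines to a convex curve. The next lemma is a quantitative version of this fact.

\begin{lemma}\label{l:overlap}
For every $x\in Q_N$ we have $\sum_{I\ \mathrm{active}}\omega_{I,\Gamma_I}(x)\lesssim L$.
\end{lemma}

\begin{proof}
For $u\ge1$, call an active interval $I$ \emph{$u$-close} if $|(p-x)\cdot e_\theta|\le u$ for some $\theta\in I$ and some $p\in\Gamma_I$. Choose one such $p$ and call it the witness of $I$. We show that there are $O(L\sqrt u)$ such intervals. This suffices, since $\sum_{u=1,2,4,\ldots}u^{-2/3}\sqrt u<\infty$.

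Choose coordinates with origin $x$ in which $\Gamma$ is the graph of a convex function $\gamma$ with $|\gamma'|\le1/4$. At a corner, $\gamma'$ denotes the slope of the chosen supporting line. Put $\beta(t)=t\gamma'(t)-\gamma(t)$. If $p=(t,\gamma(t))$ is the witness of an interval of length $\alpha$, then
\[
|\beta(t)|\le2|p\cdot e_{\nu(p)}|\le2u+4\alpha|p|\le2u+4\alpha\,(2|t|+|\beta(t)|).
\]
Since $4\alpha<1/2$, it follows that
\begin{equation}\label{intercept}
|\beta(t)|\le4u+16\alpha|t| .
\end{equation}

By symmetry it is enough to count the witnesses with $t\ge0$. Fix $\alpha$, and divide the intervals of length $\alpha$ into classes according to their index modulo $256$. Let $t_1<t_2<\cdots$ be the witnesses in one class. Then $\gamma'(t_{j+1})-\gamma'(t_j)\ge200\alpha$. The corresponding arcs $\Gamma_I$ are disjoint and have length at least $1/\alpha$. Hence $t_{j+1}-t_{j-1}\ge1/(2\alpha)$, and $\alpha t_j\ge(j-2)/4$.

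Consider first the witnesses with $\alpha t_j\le u$. They satisfy $|\beta(t_j)|\le20u$ by \eqref{intercept}, while convexity gives
\[
\beta(t_{j+1})-\beta(t_j)\ge t_j\big(\gamma'(t_{j+1})-\gamma'(t_j)\big)\ge50(j-2).
\]
So there are $O(\sqrt u)$ of them in each class, and $O(L\sqrt u)$ in all.

The other witnesses lie in $[1,5N]$ and satisfy $|\rho(t_j)|\le20\alpha$, where $\rho(t)=\beta(t)/t$. Since $(\gamma/t)'=\rho/t$ and $\gamma/t=\gamma'-\rho$, we have
\begin{equation}\label{rho}
\int_t^{t'}\rho(\tau)\frac{d\tau}\tau=\gamma'(t')-\gamma'(t)+\rho(t)-\rho(t'),\qquad0<t<t'.
\end{equation}
We claim that two consecutive witnesses of this kind satisfy
\[
\int_{t_j}^{t_{j+1}}\rho\,1_{\{0<\rho\le40\alpha\}}\frac{d\tau}\tau\ge20\alpha .
\]
If $\rho\le40\alpha$ throughout $[t_j,t_{j+1}]$, apply \eqref{rho} with $t=t_j$ and $t'=t_{j+1}$. Otherwise keep $t'=t_{j+1}$, and let $t$ tend to the supremum of $\{\tau\in[t_j,t_{j+1}]:\rho(\tau)>40\alpha\}$ from within this set. The right side of \eqref{rho} remains at least $20\alpha$, which proves the claim. The number of these witnesses in a class is therefore at most
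\[
1+\int\frac{\rho}{20\alpha}\,1_{\{0<\rho\le40\alpha\}}\frac{d\tau}\tau,
\]
where the integral is over the part of $[1,5N]$ on which $\gamma$ is defined. For each $\tau$, the sum of $(\rho/20\alpha)1_{\{0<\rho\le40\alpha\}}$ over the dyadic lengths $\alpha$ is at most $4$. So there are $O(L)$ such witnesses in all.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:arc}]
There are $O(1)$ pieces in which $I$ is a top interval, and their weights are at most $1$. For every other piece, $I^+$ is active and $\omega_{I,J}\le\omega_{I^+,\Gamma_{I^+}}$. Lemma \ref{l:overlap} thus gives $\sum\omega_{I,J}\lesssim L$ on $Q_N$. Each $\theta_i$ belongs to $I$ for $O(L)$ pieces, so $\sum\eta_I\lesssim L\sum_i\|g_{\theta_i}\|_{L^2}$. Summing Lemma \ref{l:piece} over the pieces completes the proof.
\end{proof}

\section{Proofs of the recovery guarantees}
In this section $L=\log(n/\epsilon)$, and we work on the event of Theorem \ref{t:key} with $N=n^2$. Note that $qkL\le m\le n$. We use the following standard consequence of the triangle inequality, valid for scalar or vector entries:
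\begin{equation}\label{cone}
\|c+d\|_1\le\|c\|_1\quad\Longrightarrow\quad\|d\|_1\le2\|d_\Delta\|_1+2\|c_{\Delta^c}\|_1 .
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:pfmain}
Let $d=c^\sharp-c$ and $h=\Psi d$. Then $h$ is supported in a fixed disc $B$, and $m^{-1}\sum_i\|R_{\theta_i}h\|_{L^2}^2\le4\eta^2$. By \eqref{cone}, it suffices to prove that every admissible $\Delta$ satisfies
\begin{equation}\label{NSP}
\|d_\Delta\|_1\le\tfrac14\|d\|_1+O(\sqrt m\,\eta).
\end{equation}

Let $h=\sum_{l\ge0}h_l$ be a smooth Littlewood--Paley decomposition, with $\hat h_l$ supported in $\{|\zeta|\le2^{l+1}\}$ and, for $l\ge1$, in $\{|\zeta|\ge2^{l-1}\}$. We use the standard estimates
\begin{equation}\label{LP}
\sum_{p,\mu}|c_{j,p,\mu}(h_l)|\lesssim2^{-|j-l|}\|h_l\|_{L^1},\qquad\sum_l\|h_l\|_{L^1}\lesssim\|d\|_1
\end{equation}
from the wavelet characterization of the Besov space $B^0_{1,1}$ \cite{Meyer}. The first holds for every $h\in L^1$. For $l<j$ it follows from the vanishing mean of the wavelets and Bernstein's inequality, and for $l>j$ from one integration by parts. The second holds because the $l$th piece of $4^j\psi^\mu(2^j\cdot{}-p)$ has $L^1$ norm $O(2^{-|j-l|})$.

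We have $d_{j,p,\mu}=\sum_lc_{j,p,\mu}(h_l)$. Fix an integer $K$, depending only on the wavelet, such that the terms with $|l-j|>K$ contribute at most $\|d\|_1/12$ to $\|d_\Delta\|_1$. It remains to treat $|l-j|\le K$.

\emph{Coarse levels.} Let $j\le j_0$ and $0\le r\le2^{j_0+K+1}$. Expand the exponential in $\hat h(re_\theta)$ in its Taylor series up to order $m/16$. If $c_0$ is small enough, $\hat h(re_\theta)$ differs by at most $2^{-m/16}\|h\|_{L^1}$ from a trigonometric polynomial $P(\theta)$ of degree at most $m/16$. This fixes $c_0$. The argument for \eqref{koksma}, applied to $|P|^2$ and the $2m$ angles $\theta_i$ and $\theta_i+\pi$, gives
\[
\int_0^{2\pi}|P|^2\le\frac\pi m\sum_i\left(|P(\theta_i)|^2+|P(\theta_i+\pi)|^2\right)+\frac{2\pi}m\|P\|_{L^2}\|P'\|_{L^2}.
\]
The last term is at most $\frac\pi8\int_0^{2\pi}|P|^2$ and can be absorbed. Integrating against $r\,dr$ over $[0,2^{l+1}]$ and using Plancherel's theorem, we get
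\[
\|h_l\|_{L^2}\lesssim2^{l/2}\eta+2^l2^{-m/16}\|d\|_1,\qquad l\le j_0+K .
\]
The coefficients of $h_l$ in one level of $\Lambda$ have $\ell^1$ norm $\lesssim\|h_l\|_{L^1(B)}\lesssim\|h_l\|_{L^2}$. So the coarse levels contribute $O(\sqrt m\,\eta+m2^{-m/16}\|d\|_1)$.

\emph{Fine levels.} Let $j>j_0$ with $2^j\le n$, and let $S_j$ be the set of positions of $\Delta$ in level $j$. For fixed $l$ and $\mu$ define the Schwartz function
\[
f(z)=\int h_l(x)\psi^\mu(2^jx-2^{-K}z)\,dx,\qquad\hat f(\zeta)=4^K\,\hat h_l(2^{j+K}\zeta)\,\widehat{\psi^\mu}(-2^K\zeta).
\]
Then $c_{j,p,\mu}(h_l)=f(2^Kp)$, the spectrum of $f$ lies in $\{|\zeta|\le2\}$, and $2^KS_j$ is an $(O(q),O(k))$-edge set. Moreover,
\[
\|f\|_{L^1}\lesssim\|h_l\|_{L^1},\qquad\|f\|_\Theta\lesssim2^{-j/2}\eta,\qquad\|f\|_{L^1(\R^2\setminus Q_N)}\lesssim n^{-3}\|d\|_1 .
\]
The last bound involves only the values of $h_l$ at $|x|\ge2^{-K}n-O(1)$, and $h_l$ decays rapidly away from $B$, uniformly in $l$. We apply \eqref{key} and sum over $j$, $l$ and $\mu$, using \eqref{LP} and $2^{j_0}\gtrsim m$. The fine levels contribute
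\[
O\Big(q\sqrt{kL^3/m}+n^{-1}\Big)\|d\|_1+O(\sqrt m\,\eta).
\]

If the constant in \eqref{cond} is large, then so are $m$ and $n$, and the coefficient of $\|d\|_1$ is at most $1/12$ in both the coarse and the fine contribution. This proves \eqref{NSP}. \qed

\subsection{Proof of Theorem \ref{t:TV}(i)}
Let $h\in\C^{\mathbb G}$ be one of the two components of $\nabla(x^\sharp-x)$. Differencing is a Fourier multiplier bounded by $2$, so $\|Ah\|_2\le4\eta$. Fix $\chi$ with $\chi(0)=1$ such that $\hat\chi$ is smooth, even, nonnegative and supported in the unit disc. Then $\chi\ge\cos(1/\sqrt2)>1/2$ on $Q_{1/2}$. Put
\[
f(z)=\chi(z/n)\cdot\frac1n\sum_{\xi\in\mathbb G}(Uh)_\xi e^{2\pi i\xi\cdot z/n},\qquad\hat f(\zeta)=n\sum_{\xi\in\mathbb G}(Uh)_\xi\,\hat\chi(n\zeta-2\pi\xi).
\]
The spectrum of $f$ lies in $\{|\zeta|\le5\}$, and $|f(p)|\ge|h_p|/2$ on $\mathbb G$. The $L^1$ bound for the Dirichlet kernel and the decay of $\chi$ give
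\[
\|f\|_{L^1}\lesssim L^2\|h\|_1,\qquad\|f\|_{L^1(\R^2\setminus Q_N)}\lesssim n^{-3}\|h\|_1 .
\]

The terms of $\hat f$ have disjoint supports. The line $\R e_{\theta_i}$ meets the support of the term $\xi$ only if it passes within $1/(2\pi)$ of $\xi$, and then $\xi\in\Omega$. The intersection has length at most $2/n$, and $|r|\lesssim\br\xi/n$ on it. Since there is one angle in each cell, the number of such lines is $\lesssim1+m/\br\xi\lesssim n/\br\xi$. Hence
\[
\|f\|_\Theta^2\lesssim\frac1m\sum_{\xi\in\Omega}n^2|(Uh)_\xi|^2\cdot\frac1n\cdot\frac{\br\xi}n\lesssim\|Ah\|_2^2 .
\]
Now \eqref{key} gives $\|h_S\|_1\lesssim(q\sqrt{kL^7/m}+n^{-2})\|h\|_1+qkL\eta$. Adding the two components and taking $C$ large,
\[
\sum_{p\in S}|\nabla(x^\sharp-x)_p|\le\tfrac14\TV(x^\sharp-x)+O(qkL\eta).
\]
The error bound follows from \eqref{cone}, applied to the gradients. If $\eta=0$ and $\TV(x^\sharp-x)=0$, then $x^\sharp=x$ because $0\in\Omega$. \qed

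\section{Proofs of the lower bounds}
A feature whose normal direction is not sampled is nearly invisible. This principle is classical \cite{Natterer,Quinto}, and we use it at the scale where a curved edge looks straight, which is the parabolic scale of curvelets \cite{CD}.

\subsection{An invisible wave packet}
Given any $m$ angles, choose $\theta$ at distance at least $\pi/(2m)$ from all of them, modulo $\pi$. Fix real even Schwartz functions $a$ and $b$ as follows. The transform $\hat a$ is supported in $\{1\le|r|\le2\}$ and equals $1$ on $[5/4,7/4]$. The transform $\hat b$ is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. With $\ell=10m$, put
\[
W(z)=a(z\cdot e_\theta)\,b(z\cdot e_\theta^\perp/\ell),\qquad\hat W(\zeta)=\ell\,\hat a(\zeta\cdot e_\theta)\,\hat b(\ell\zeta\cdot e_\theta^\perp).
\]
The spectrum of $W$ lies in $\{1\le|\zeta|\le3\}$, within angle $1/\ell$ of $\R e_\theta$. It is therefore at distance at least $1/(2m)$ from every line $\R e_{\theta_i}$. For $w\ge1$ let $\mathcal R_w=\{z:|z\cdot e_\theta|\le w,\ |z\cdot e_\theta^\perp|\le w\ell\}$. Then
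\begin{equation}\label{packet}
\|W\|_{L^1}\asymp\ell,\qquad\int_{\R^2\setminus\mathcal R_w}|W|+\sum_{p\in\Z^2\setminus\mathcal R_w}|W(p)|\lesssim\ell/w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $K$ be a large integer, to be chosen in terms of $C_0$, and put $w=2^K$. Let $j$ be the largest integer with $2^{j+K}\le n$, and let $h=W(2^j\cdot)$. Then $R_{\theta_i}h=0$ for all $i$, and $\|h\|_{L^1}\gtrsim n^{-2}$.

Let $\Delta$ index the wavelets in levels $j-K,\ldots,j+K$ whose supports meet $2^{-j}\mathcal R_w$. In each level, their positions lie within $O(4^K)$ of a segment of length $O(4^Km)$. So for large $n$ the set $\Delta$ is $(q,C_1m)$-admissible, with $q$ and $C_1$ depending only on $K$. By the first estimate in \eqref{LP} and by \eqref{packet}, the coefficients of $h$ outside $\Delta$ have $\ell^1$ norm $O(K2^{-K}\|h\|_{L^1})$.

Let $\chi$ be a smooth cutoff, supported in the unit disc and equal to $1$ for $|x|\le1/2$. Let $c\in\ell^1(\Lambda)$ be the coefficients of $\chi h$. Since $\ell2^{-j}\lesssim2^Kn^{-1/10}$, every Schwartz seminorm of $(1-\chi)h$ decays faster than any power of $n$. The same then holds for the $L^2$ norms of its projections and the $\ell^1$ norm of its coefficients. For large $n$, the data $y=0$ therefore satisfy \eqref{data} with $\eta=n^{-C_0-3}$ for both $c$ and $0$. If $k\ge C_1m$, the assumed error bound for these two vectors gives
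\[
\|h\|_{L^1}\lesssim\|c\|_1\le C_0\sigma_{q,k}(c)+2n^{-3}\lesssim C_0K2^{-K}\|h\|_{L^1}+n^{-3}.
\]
This is impossible if first $K$ and then $n_0$ are chosen large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:TV}(ii)]
Let $h_p=\sum_{v\in\Z^2}W(p+nv)$. By Poisson summation, $(Uh)_\xi=n^{-1}\hat W(2\pi\xi/n)$. Thus $Ah=0$ when $n>4\pi m$. Choose $\xi$ so that $2\pi\xi/n$ is nearest to $\frac32e_\theta$. For $C$ large we have $n(Uh)_\xi=\ell$, and the multiplier of one component of $\nabla$ is bounded below at $\xi$. Hence $\TV(h)\gtrsim\ell$.

Let $x$ equal $W$ on $\mathcal R_w\cap\Z^2$ and vanish elsewhere in $\mathbb G$. We take $C$ so large in terms of $w$ that $\mathcal R_w\subset Q_{n/4}$. By \eqref{packet}, $\TV(x-h)\le4\|x-h\|_1\lesssim\ell/w$. For a large absolute constant $w$, this is less than $\TV(h)/2$. Then $\TV(x-h)<\TV(x)$, while $A(x-h)=Ax$. Finally, $\nabla x$ is supported within distance $w+1$ of a segment of length $20wm$.
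\end{proof}

\subsection{Proof of Theorem \ref{t:phantom}(ii)}
We use the known fact that the discrete total variation prefers a blurred diagonal edge to a sharp one; see, for example, \cite{Condat}. Constants may depend on $u$, and we may assume that $n$ is large.

Write $j=p_1-p_2$ and $t=p_1+p_2$. Near the distinguished boundary point, the ellipse dilated by $n$ is bounded by a graph $j=\gamma(t)$, with $\gamma'(t_0)=0$ and $0<|\gamma''|\lesssim1/n$. On an interval $[t_0,t_0+c\sqrt n]$, the function $\gamma$ is strictly monotone and varies by less than $1$. It therefore takes an integer value at most once there. Translating by a lattice vector, adding a constant and rescaling do not affect whether $x$ is a minimizer. So we may assume that
\begin{equation}\label{step}
x_p=1_{\{j\ge1\}}\qquad\text{for }|p|\le c'\sqrt n .
\end{equation}
The gradient of this step is $(1,0)$ for $j=0$, $(0,-1)$ for $j=1$, and zero otherwise.

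For a real sequence $a\in\ell^1(\Z)$ put
\[
\mathcal J(a)=2(a_1-a_0)+\sum_{j\ne0,1}\sqrt{(a_{j+1}-a_j)^2+(a_{j-1}-a_j)^2}.
\]
This functional is Lipschitz on $\ell^1$, and $\mathcal J(\delta_0-\delta_1)=-2$. Let $v$ be a real even Schwartz function such that $\hat v$ has compact support and equals $1$ near $0$. The convolution of $\delta_0-\delta_1$ with the sequence $K^{-1}v(j/K)$ has $\ell^1$ norm $O(1/K)$. Subtract it from $\delta_0-\delta_1$, with $K$ a large constant. We obtain a rapidly decreasing sequence $a$ with $\mathcal J(a)\le-1$, whose Fourier series vanishes on some interval $[-r_0,r_0]$.

Now let $b\ge0$ be a Schwartz function with integral $1$ and spectrum in $[-1,1]$. Put $\ell=c'\sqrt n/w$, where $w$ is a large constant, and let $h$ be the $n$-periodization of $H(p)=a_j\,b(t/\ell)$. We use three facts:
\begin{itemize}
\item up to an error of $\ell^1$ norm $O(1)$, $\nabla H(p)=b(t/\ell)\,(a_{j+1}-a_j,\ a_{j-1}-a_j)$;
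\item for each $j$, the sum of $b(t/\ell)$ over $t\equiv j\pmod2$ equals $\ell/2$, by Poisson summation;
\item the part of $H$ outside the disc $\{|p|\le w\ell-1\}$ has $\ell^1$ norm $O(\ell/w)$.
\end{itemize}
The directional derivative of the Euclidean norm is $1$-Lipschitz in the direction. So these facts and \eqref{step} give
\[
\lim_{\tau\downarrow0}\frac{\TV(x+\tau h)-\TV(x)}\tau=\frac\ell2\,\mathcal J(a)+O(1+\ell/w)<0
\]
for $w$ and then $n$ large. Thus $x$ is not a minimizer whenever $Ah=0$.

Modulo $2\pi\Z^2$, the spectrum of $H$ consists of points $(s+r,s-r)$ with $r_0\le|r|\le\pi$ and $|s|\le1/\ell$. Any representative of such a point in $[-\pi,\pi]^2$ is within $2/\ell$ of one of the four points $(\pm r,\pm r)$. Since $\ell\le n$, there is a constant $C'$ such that $Ah=0$ unless some $\theta_i$ is within $C'/\ell$ of $\pi/4$ or $3\pi/4$. The expected number of such angles is at most $4C'm/(\pi\ell)\lesssim m/\sqrt n$. \qed

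\section{Conclusions}
When measurements come in radial lines, the local sparsities alone do not determine how many are needed. For coefficients on a bounded number of convex arcs, the number of lines for uniform recovery equals the flatness of the arcs, up to log factors. For curved edges this is the square root of the classical number, both for wavelets in the continuum and for total variation with radial masks.

Several questions remain. We do not expect the log factors or the factor $q^2$ to be sharp. The inequality behind our results fails for equally spaced angles, and we do not know the threshold for a fixed phantom in that case. Fan-beam and three-dimensional geometries are also not covered. Finally, one may ask whether $k$ lines, up to log factors, give uniform recovery on all supports that have at most $k$ points in every strip of unit width. Our proof uses convexity both to obtain transversal pieces and to control their overlap, so that question requires a different argument.

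\end{document}
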